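\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\set}[1]{\mathcal{#1}}
\newcommand{\Bcut}{B_{\textnormal{cut}}}
\newcommand{\Bcas}{B_{\textnormal{cas}}}
\newcommand{\Dcut}{\Delta_{\textnormal{cut}}}
\newcommand{\Dcas}{\Delta_{\textnormal{cas}}}
\newcommand{\Dlow}{\Delta^{\textnormal{low}}}
\allowdisplaybreaks[4]

\begin{document}
\title{Tight Converses and Gap Results for\\ Exact-Repair Regenerating Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
New converse bounds are proved for arbitrary, possibly nonlinear, $(n,k,d)$ exact-repair regenerating codes. They determine which points of the cut-set tradeoff can be attained under exact repair. For $k\ge3$ and $r=d-k+1$, these are the minimum-bandwidth point and the points whose ratio of node size to helper bandwidth lies between $r$ and $r+1/(1+r+\cdots+r^{k-2})$. The bounds also give the complete storage-bandwidth tradeoff for $k=4$, and three of its segments for every larger $k$. For all parameters, the excess storage of cascade codes is shown to be within a factor $3/2$ of the optimum.
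\end{abstract}

\section{Introduction}

We study the distributed storage model of Dimakis \emph{et al.} \cite{dimakis}, in which a file of size $B$ is spread over $n$ nodes of size $\alpha$. The system has two tasks. In \emph{data recovery}, the file is read from any $k$ nodes. In \emph{exact repair}, the content of a failed node is rebuilt from messages of size $\beta$ sent by any $d$ other nodes. Throughout, we write $r:=d-k+1$.

Every such system obeys the cut-set bound \cite{dimakis}
\begin{equation}\label{eq:cut}
B\le \Bcut(\alpha,\beta):=\sum_{i=0}^{k-1}\min\{\alpha,(d-i)\beta\}.
\end{equation}
The bound is tight if a replacement node may differ from the failed node. Under exact repair it is still tight at the minimum-storage (MSR) point $\alpha=r\beta$ and at the minimum-bandwidth (MBR) point $\alpha=d\beta$ \cite{rashmi,cadambe}. Shah \emph{et al.} \cite{shah} showed that no exact-repair code meets it in between, except possibly when
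\begin{equation}\label{eq:shah}
r\le\frac{\alpha}{\beta}\le r+\frac{1}{r+1}.
\end{equation}
They left this interval undecided. To our knowledge, the question of where exact repair meets the cut-set bound has since remained open for general $d>k\ge4$.

This question is part of the problem of finding the exact-repair \emph{storage-bandwidth tradeoff}. Tian \cite{tian433} solved the case $(4,3,3)$, and converses for general parameters were given in \cite{ssk,duursma14,mohajertandon,duursma19,sasidharan}. The best known codes are the \emph{cascade codes} of Elyasi and Mohajer \cite{cascade}, who conjectured them to be optimal. Moulin codes \cite{moulin} have the same parameters, and earlier constructions appear in \cite{layered,senthoor}. The tradeoff is known for $k\le3$ \cite{sasidharan,senthoor,cascade}. For $k=d$ it was found for linear codes in \cite{prakash,emt,duursma19}, and very recently for all codes by Tian \cite{tian655,tiankd}. For $d>k\ge4$, optimality is known at some interior points \cite{senthoor,cascade}.

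In this paper we derive converses for all $k\le d$, with no restriction on the codes. They have three consequences.
\begin{itemize}
\item They settle the question left open in \cite{shah}. The correct upper limit in \eqref{eq:shah} is $r+1/(1+r+\cdots+r^{k-2})$. For $d>k$ the attainable interval is thus exponentially short in $k$.
\item They prove the conjecture of \cite{cascade} on three of the $k-1$ segments of the tradeoff. For $k=4$ this is the whole tradeoff, for every $n$ and $d$.
\item They determine the least possible \emph{excess storage} $kα-B$ to within a factor $3/2$ for all parameters. The corresponding factor for the cut-set bound is unbounded.
\end{itemize}
We do not prove the full conjecture. For $d>k\ge5$, the remaining $k-4$ segments are covered only by the gap result.

Our argument resembles the converse of Wang, Saeedi Bidokhti, and Wigger for coded caching \cite{wsw}. They visit the receivers one at a time, let the side information grow along the chain rule, and then average the resulting inequalities so that the unknown mutual informations can be controlled. We visit storage nodes in the same way. Here the unknown terms are not controlled by a memory constraint. Instead, the side information that a node accumulates in one chain is fed into another chain. We then average over the labelings of the nodes and over the \emph{lengths} of the chains, with weights under which the unknown terms cancel.

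Several ingredients have precedents. Chain-rule decompositions of repair data appear in \cite{duursma14,mohajertandon,duursma19}, and our Lemma~\ref{lem:helperdata} is close to the arguments of \cite{mohajertandon,sasidharan}. Repeated passage to subcodes underlies the linear converses \cite{prakash,duursma19}. The use of conditionally independent auxiliary variables is familiar from non-Shannon-type inequalities \cite{zhangyeung,mmrv}, and the functional in \eqref{eq:phi} is of the Gray--Wyner type \cite{graywyner}.

\section{Detailed Problem Setup}

Fix integers $2\le k\le d<n$, and let $q:=d-k=r-1$. We write $[m]:=\{1,\ldots,m\}$ and $x^+:=\max\{x,0\}$, and we use the convention $0^0=1$.

The file $M$ is uniform over a finite set, and $H(M)=B$. Node $j\in[n]$ stores a function $W_j$ of $M$ that takes at most $2^\alpha$ values. These functions form an \emph{$(\alpha,\beta,B)$ code} if the following two conditions hold.
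\begin{itemize}
\item \emph{Data recovery:} $M$ is a function of any $k$ of the variables $W_1,\ldots,W_n$.
\item \emph{Exact repair:} For every node $i$ and every set of $d$ other nodes, each node $j$ in the set can compute from $W_j$ a message taking at most $2^\beta$ values, such that $W_i$ is a function of these $d$ messages.
\end{itemize}
All functions are arbitrary, and the messages may depend on the set of helpers.\footnote{Allowing errors does not change the results. If all recovery and repair operations succeed simultaneously with probability $1-\epsilon>0$, one can discard the other files. This reduces $B$ by $\log_2\frac{1}{1-\epsilon}$, which is negligible for large files.}

\begin{definition}
For $\alpha,\beta>0$, the \emph{storage-bandwidth tradeoff} $B^\star(\alpha,\beta)$ is the supremum of $B/F$ over all $F>0$ and all $(F\alpha,F\beta,B)$ codes. The \emph{minimum excess storage} is $\Delta^\star(\alpha,\beta):=k\alpha-B^\star(\alpha,\beta)$.
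\end{definition}

For a given code we put
\begin{equation}
\Delta:=k\alpha-B,\qquad \theta:=\alpha-r\beta .
\end{equation}
Outside the range $r\beta\le\alpha\le d\beta$, MSR and MBR codes attain \eqref{eq:cut}. The range of interest is therefore $0\le\theta\le(k-1)\beta$. In these variables the cut-set bound reads
\begin{equation}\label{eq:Dcut}
\Delta^\star\ge\Dcut:=\sum_{i=0}^{k-1}(\theta-i\beta)^+ .
\end{equation}

We use one achievability result \cite[Theorem~1]{cascade}; see also \cite{moulin}. For every \emph{mode} $\mu\in[k]$ there is a code whose parameters, counted in symbols of a sufficiently large finite field, are
\begin{subequations}\label{eq:cascade}
\begin{align}
\alpha_\mu&=\sum_{t=0}^{\mu}q^{\mu-t}\binom kt,\\
\beta_\mu&=\sum_{t=0}^{\mu-1}q^{\mu-1-t}\binom{k-1}{t},\\
B_\mu&=k\alpha_\mu-\binom{k}{\mu+1}.
\end{align}
\end{subequations}
By Pascal's rule, this code has
\begin{equation}\label{eq:thetamu}
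\theta_\mu=\binom{k-1}{\mu},\qquad \Delta_\mu=\binom{k}{\mu+1}.
\end{equation}
Mode $1$ is the MBR point, with $(\alpha_1,\beta_1)=(d,1)$ and $B_1=kd-\binom k2$. Mode $k$ is the MSR point. For $\mu<k$,
\[
\frac{\beta_\mu}{\theta_\mu}=\sum_{i=1}^{\mu}q^{i-1}\prod_{u=0}^{i-1}\frac{\mu-u}{k-\mu+u},
\]
so $\alpha_\mu/\beta_\mu$ decreases strictly with $\mu$.

For $\mu\in[k-1]$, \emph{Segment $\mu$} consists of the pairs
\[
(\alpha,\beta)=x(\alpha_\mu,\beta_\mu)+y(\alpha_{\mu+1},\beta_{\mu+1}),\qquad x,y\ge0 .
\]
These segments cover the range of interest. On Segment $\mu$ we define $\Bcas:=xB_\mu+yB_{\mu+1}$ and $\Dcas:=k\alpha-\Bcas$. Space sharing gives
\begin{equation}\label{eq:ach}
B^\star\ge\Bcas,\qquad\text{that is,}\qquad\Delta^\star\le\Dcas .
\end{equation}
The conjecture of \cite{cascade} is that equality holds.

\section{Main Results}

\subsection{Converse Bounds}

Consider independent trials with success probability $1/r$. The probability that the $j$th success occurs at trial $u$ is
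\begin{equation}
p_j(u):=\binom{u-1}{j-1}\frac{q^{u-j}}{r^{u}},\qquad u\ge j\ge1,
\end{equation}
and $p_j(u):=0$ for $u<j$. Given integers $1\le L<\ell\le k$ and $L'\ge L$, define for $s\in[L']$ and $\kappa\in[\ell]$ the weights
\begin{equation}\label{eq:w}
w_s(\kappa):=\begin{cases}
p_{L-s}(\ell-\kappa)\,\ind\{\kappa>s\} & \text{if } s<L,\\
\ind\{\kappa=\ell\} & \text{if } s\ge L .
\end{cases}
\end{equation}
Sums over $s,\kappa$ range over $[L']\times[\ell]$.

\begin{theorem}\label{thm:conv}
For all $1\le L<\ell\le k$ and $L'\ge L$,
\begin{equation}
\Delta^\star(\alpha,\beta)\ge\Dlow_{\ell,L,L'}(\alpha,\beta),
\end{equation}
where
\begin{equation}\label{eq:Dlow}
\Dlow_{\ell,L,L'}:=\frac{\theta\sum_{s,\kappa}\kappa\, w_s(\kappa)-\beta\sum_\kappa\binom\kappa2w_1(\kappa)}{\sum_{s,\kappa}s\,w_s(\kappa)} .
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Section~\ref{sec:pfconv}.
\end{IEEEproof}

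\begin{remark}
For $L=L'=\ell-1$, the only nonzero weights are $w_s(s+1)=r^{s+1-\ell}$. Theorem~\ref{thm:conv} then states that
\begin{equation}\label{eq:diag}
\sum_{s=1}^{\ell-1}r^{s-1}\big((s+1)\theta-s\Delta^\star\big)\le\beta .
\end{equation}
\end{remark}

Our second converse is designed for the vicinity of the MBR point.

\begin{theorem}\label{thm:mbr}
For $k\ge3$,
\begin{equation}\label{eq:mbr}
B^\star(\alpha,\beta)\le B_1\beta-\frac{B_1\beta_2-B_2}{d\beta_2-\alpha_2}\,(d\beta-\alpha).
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Section~\ref{sec:pfmbr}.
\end{IEEEproof}

\subsection{Exact Results}

\begin{theorem}\label{thm:cut}
Let $3\le k\le d<n$ and $r\beta\le\alpha\le d\beta$. Then $B^\star(\alpha,\beta)=\Bcut(\alpha,\beta)$ if and only if $\alpha=d\beta$ or
\begin{equation}\label{eq:threshold}
\frac{\alpha}{\beta}\le r+\frac{1}{1+r+\cdots+r^{k-2}} .
\end{equation}
\end{theorem}
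\begin{IEEEproof}
See Section~\ref{sec:pfcut}.
\end{IEEEproof}

The ``if'' part is due to \cite{cascade}. The new part is the converse inside the interval \eqref{eq:shah}. For $(k,d)=(10,13)$, for instance, \eqref{eq:shah} allows $\alpha/\beta$ up to $4+1/5$, whereas the true limit is $4+1/87381$.

\begin{theorem}\label{thm:exact}
For all $3\le k\le d<n$, we have $B^\star=\Bcas$ on Segments $1$, $k-2$, and $k-1$.
\end{theorem}
\begin{IEEEproof}
See Section~\ref{sec:pfexact}.
\end{IEEEproof}

For $k=4$ there are no other segments. Writing out the three converses used in the proof gives the following.

\begin{corollary}
For $k=4$, all $n>d\ge4$, and $0\le\theta\le3\beta$,
\begin{align}
\Delta^\star=\max\bigg\{\theta,\ &\frac{(4r^2+3r+2)\theta-\beta}{3r^2+2r+1},\nonumber\\
&\frac{(6r+8)\theta-6\beta}{3r+3}\bigg\}.
\end{align}
\end{corollary}

For $(k,d)=(4,5)$, the boundary between the MSR and MBR points thus lies on the three lines $B=3\alpha+2\beta$, $17B=44\alpha+49\beta$, and $9B=16\alpha+46\beta$. For $k=5$, Theorem~\ref{thm:exact} shows that each of the five cascade codes is optimal. Only the interior of Segment~$2$ is then left undetermined.

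\subsection{Gap Result}

\begin{theorem}\label{thm:gap}
For all $2\le k\le d<n$ and $r\beta<\alpha\le d\beta$,
\begin{equation}
1\le\frac{\Dcas(\alpha,\beta)}{\Delta^\star(\alpha,\beta)}\le\min\bigg\{\frac32,\ \frac{2d}{2d-k+1}\bigg\}.
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Section~\ref{sec:pfgap}.
\end{IEEEproof}

\begin{remark}
The cut-set bound gives no such constant. If $k\ge3$ and $d-1\ge\binom{k-1}{2}$, then $\theta_2\le\beta_2$, and at mode $2$ we have $\Dcas/\Dcut=\Delta_2/\theta_2=k/3$.
\end{remark}

\begin{remark}\label{rem:kd}
For $k=d$, Theorem~\ref{thm:conv} and the cut-set bound together are tight on every segment; see Section~\ref{sec:pfexact}. This special case is the theorem of Tian \cite{tiankd}. Our contribution concerns $k<d$.
\end{remark}

\section{Proof of Theorems~\ref{thm:conv} and \ref{thm:mbr}}

Both bounds are homogeneous in $(\alpha,\beta,B)$, so it suffices to prove them for a fixed $(\alpha,\beta,B)$ code. We keep only $d+1$ of its nodes, and from now on $n=d+1=k+r$. Each node $i$ then has a single set of helpers, and $S_{j\to i}$ denotes the message it receives from node $j$. We write $S_{j\to\set I}:=(S_{j\to i})_{i\in\set I}$ and $W_{<j}:=(W_1,\ldots,W_{j-1})$.

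\subsection{Auxiliary Lemmas}

The first lemma is our counterpart of \cite[Lemma~1]{wsw}.

\begin{lemma}\label{lem:chain}
Let $\kappa\in[k]$, and let $Z$ be a finite random variable, jointly distributed with $M$, that determines $W_{\kappa+1},\ldots,W_k$. Put $U_j:=(W_{<j},Z)$. Then
\begin{equation}\label{eq:chain1}
H(M|Z)=\sum_{j=1}^{\kappa}H(W_j|U_j)
\end{equation}
and
\begin{align}
H(M|Z)\le{}&\sum_{1\le i<j\le\kappa}\big[H(S_{j\to i}|Z)-H(S_{j\to i}|U_j)\big]\nonumber\\
&+\sum_{j=k+1}^{n}\sum_{i=1}^{\kappa}H(S_{j\to i}|Z).\label{eq:chain2}
\end{align}
\end{lemma}
\begin{IEEEproof}
Equation \eqref{eq:chain1} follows from data recovery and the chain rule. Fix $i\in[\kappa]$. Then
\begin{align*}
H(W_i|U_i)&\overset{(a)}{=}I(W_i;S_{i+1\to i},\ldots,S_{n\to i}|U_i)\\
&=\sum_{j=i+1}^{n}I(W_i;S_{j\to i}|U_i,S_{i+1\to i},\ldots,S_{j-1\to i})\\
&\overset{(b)}{\le}\sum_{j=i+1}^{n}I(W_{<j};S_{j\to i}|Z).
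\end{align*}
Here $(a)$ holds by exact repair, since $U_i$ determines the messages from nodes $1,\ldots,i-1$. Step $(b)$ holds because $W_1,\ldots,W_i$ and $S_{i+1\to i},\ldots,S_{j-1\to i}$ are functions of $W_{<j}$.

The $j$th term of the last sum equals the bracket in \eqref{eq:chain2} if $j\le\kappa$. It is zero if $\kappa<j\le k$, and it is at most $H(S_{j\to i}|Z)$ if $j>k$. Summing over $i$ and using \eqref{eq:chain1} gives \eqref{eq:chain2}.
\end{IEEEproof}

We apply Lemma~\ref{lem:chain} with two choices of $Z$. For the first, we measure how much information several outgoing messages of one node have in common. For a node $j$, a set $\set I\subseteq[n]\setminus\{j\}$, and an integer $s\ge0$, let
\begin{equation}\label{eq:phi}
\phi_s(j,\set I):=\sup_Y\bigg[\sum_{i\in\set I}I(S_{j\to i};Y)-s\,I(W_j;Y)\bigg].
\end{equation}
The supremum is over all finite random variables $Y$ jointly distributed with $W_j$. The bracket depends only on the channel from $W_j$ to $Y$.

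For $0\le\tau\le k$, let $\phi_s(\tau)$ be the average of $\phi_s(j,\set I)$ over all $j$ and all $\set I$ of size $\tau$. Taking $Y$ constant, and using $I(S_{j\to i};Y)\le\min\{\beta,I(W_j;Y)\}$, we see that
\begin{equation}\label{eq:phiprop}
0\le\phi_s(\tau)\le\tau\beta,\qquad \phi_s(\tau)=0\ \text{ for }\tau\le s .
\end{equation}
Finally, define
\begin{subequations}\label{eq:G}
\begin{align}
\Phi_s(\kappa)&:=\sum_{\tau=0}^{\kappa-1}\phi_s(\tau),\\
G_s(\kappa)&:=\Phi_{s-1}(\kappa)-\Phi_s(\kappa)-r\phi_s(\kappa).
\end{align}
\end{subequations}

\begin{lemma}\label{lem:level}
For all integers $s\ge1$ and $\kappa\in[k]$,
\begin{equation}\label{eq:level}
\kappa\theta-s\Delta\le G_s(\kappa).
\end{equation}
\end{lemma}
\begin{IEEEproof}
Let $\set J:=[\kappa]\cup\{k+1,\ldots,n\}$. Put $\set I_j:=[j-1]$ for $j\le\kappa$ and $\set I_j:=[\kappa]$ for $j>k$. For each $j\in\set J$, pass $W_j$ through an arbitrary channel with finite output $Y_j$. The channels act independently given $M$. Set
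\[
Z:=\big((Y_j)_{j\in\set J},W_{\kappa+1},\ldots,W_k\big).
\]
Conditional independence gives $I(M;(Y_j)_{j\in\set J})\le\sum_{j}I(M;Y_j)=\sum_jI(W_j;Y_j)$. Hence
\begin{equation}\label{eq:lower}
H(M|Z)\ge B-(k-\kappa)\alpha-\sum_{j\in\set J}I(W_j;Y_j).
\end{equation}

Now add $s-1$ times \eqref{eq:chain1} to \eqref{eq:chain2}, and use $H(S_{j\to i}|Z)\le H(S_{j\to i})-I(S_{j\to i};Y_j)$. We obtain
\begin{align}
sH(M|Z)\le{}&\sum_{j=1}^{\kappa}\Big[(s-1)H(W_j|U_j)+\sum_{i\in\set I_j}I(S_{j\to i};U_j)\Big]\nonumber\\
&+r\kappa\beta-\sum_{j\in\set J}\sum_{i\in\set I_j}I(S_{j\to i};Y_j).\label{eq:upper}
\end{align}
The accumulated side information $U_j$ is itself an admissible choice of $Y$ in \eqref{eq:phi}. So the $j$th bracket in \eqref{eq:upper} is at most $(s-1)\alpha+\phi_{s-1}(j,\set I_j)$. Moreover,
\[
sB-s(k-\kappa)\alpha-\kappa(s-1)\alpha-r\kappa\beta=\kappa\theta-s\Delta .
\]
Therefore \eqref{eq:lower} and \eqref{eq:upper} yield
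\begin{align*}
\kappa\theta-s\Delta\le{}&\sum_{j=1}^{\kappa}\phi_{s-1}(j,\set I_j)\\
&-\sum_{j\in\set J}\bigg[\sum_{i\in\set I_j}I(S_{j\to i};Y_j)-sI(W_j;Y_j)\bigg].
\end{align*}
Each channel occurs in only one bracket, so we may replace that bracket by its supremum $\phi_s(j,\set I_j)$. The resulting inequality holds for every labeling of the nodes. Its average over the $n!$ labelings is \eqref{eq:level}.
\end{IEEEproof}

In the second application, $Z$ consists of helper data. For $0\le\tau\le k-1$, let $h(\tau)$ be the average of $H(S_{j\to\set I})$ over all $j$ and all sets $\set I\not\ni j$ of size $\tau$. Thus $h(0)=0$ and $h(1)\le\beta$. For $\kappa\in\{2,\ldots,k\}$ and $a:=k-\kappa$, define the linear functional
\begin{align}
\Lambda_\kappa(h):={}&2\sum_{\tau=0}^{a-1}h(\tau)+2(\kappa+r)h(a)-\sum_{\tau=a}^{k-1}h(\tau)\nonumber\\
&+\Big(\tbinom\kappa2+r\kappa\Big)\big(h(a+1)-h(a)\big).\label{eq:Lambda}
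\end{align}

\begin{lemma}\label{lem:helperdata}
For all $\kappa\in\{2,\ldots,k\}$,
\begin{equation}\label{eq:helperdata}
2B\le\kappa\alpha+\Lambda_\kappa(h).
\end{equation}
\end{lemma}
\begin{IEEEproof}
Let $\set A:=\{\kappa+1,\ldots,k\}$, and let $Z$ consist of all messages sent to the nodes in $\set A$. By exact repair, $Z$ determines the contents of these nodes.

The nodes in $\set A$ can be repaired in increasing order, each repaired node supplying its messages to the later ones. Hence
\begin{equation}\label{eq:HZ}
H(Z)\le\sum_{j\in\set A}H(S_{j\to\set A\cap[j-1]})+\sum_{j\notin\set A}H(S_{j\to\set A}).
\end{equation}
For $j\le\kappa$, the variable $U_j$ contains $S_{j\to\set A}$, so
\begin{align*}
H(W_j|U_j)-\sum_{i<j}H(S_{j\to i}|U_j)&\le H(W_j|U_j,S_{j\to[j-1]})\\
&\le\alpha-H(S_{j\to\set A\cup[j-1]}).
\end{align*}
Adding \eqref{eq:chain1} and \eqref{eq:chain2} therefore gives
\begin{align}
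2H(M|Z)\le{}&\kappa\alpha-\sum_{j=1}^{\kappa}H(S_{j\to\set A\cup[j-1]})\nonumber\\
&+\sum_{(i,j)}H(S_{j\to i}|S_{j\to\set A}),\label{eq:HMZ}
\end{align}
where $(i,j)$ runs over the $\binom\kappa2+r\kappa$ pairs in \eqref{eq:chain2}. Insert \eqref{eq:HZ} and \eqref{eq:HMZ} into $2B=2H(Z)+2H(M|Z)$ and average over all labelings. Since $\kappa+r$ nodes lie outside $\set A$, the result is \eqref{eq:helperdata}.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:conv}}\label{sec:pfconv}

We combine the inequalities \eqref{eq:level} with the weights \eqref{eq:w}. The next lemma shows that their right-hand sides telescope.

\begin{lemma}\label{lem:tele}
Let $\phi_s(\tau)$ be any real numbers with $\phi_s(\tau)=0$ for $\tau\le s$, and define $\Phi_s$ and $G_s$ by \eqref{eq:G}. Then
\begin{align}
\sum_{s,\kappa}w_s(\kappa)G_s(\kappa)={}&\sum_\kappa w_1(\kappa)\Phi_0(\kappa)\nonumber\\
&-\Phi_{L'}(\ell)-r\sum_{s=L}^{L'}\phi_s(\ell).\label{eq:tele}
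\end{align}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:tele}.
\end{IEEEproof}

By \eqref{eq:phiprop}, the subtracted terms in \eqref{eq:tele} are nonnegative and $\Phi_0(\kappa)\le\binom\kappa2\beta$. Lemmas~\ref{lem:level} and \ref{lem:tele} thus give
\begin{equation}
\sum_{s,\kappa}w_s(\kappa)(\kappa\theta-s\Delta)\le\beta\sum_\kappa\binom\kappa2w_1(\kappa).
\end{equation}
Solving for $\Delta$ proves the theorem.

\subsection{Proof of Theorem~\ref{thm:mbr}}\label{sec:pfmbr}

We average \eqref{eq:helperdata} over $\kappa$ so that only $h(1)$ remains. The functions
\[
e_i(\tau):=(\tau-k+i)^+,\qquad i\in\{2,\ldots,k\},
\]
form a basis of the functions on $\{0,\ldots,k-1\}$ that vanish at $0$. Only $e_k$ is nonzero at $\tau=1$, so the coefficient of $e_k$ in $h$ is $h(1)$. We claim that
\begin{equation}\label{eq:Le}
\Lambda_\kappa(e_i)=\begin{cases}
(2i-\kappa)(i+q)-i(i-1)&\text{if }\kappa\le i,\\
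-\binom i2&\text{if }\kappa>i .
\end{cases}
\end{equation}
If $\kappa>i$, then $e_i$ vanishes for $\tau\le a+1$, and only the third term of \eqref{eq:Lambda} contributes. If $\kappa\le i$, put $u:=i-\kappa=e_i(a)$. Then \eqref{eq:Lambda} equals
\[
3\binom u2+2(\kappa+r)u-\binom i2+\binom\kappa2+r\kappa ,
\]
and $\binom i2=\binom u2+\binom\kappa2+u\kappa$ gives \eqref{eq:Le}. In particular, $\Lambda_\kappa(e_k)=2B_1-\kappa d\ge kr>0$.

\begin{lemma}\label{lem:nu}
There is a probability vector $(\nu_2,\ldots,\nu_k)$ such that $\sum_\kappa\nu_\kappa\Lambda_\kappa(e_i)=0$ for all $i\in\{2,\ldots,k-1\}$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:nu}.
\end{IEEEproof}

Let $c:=\sum_\kappa\kappa\nu_\kappa$. For every real $\alpha$ and every function $h$ with $h(0)=0$, Lemma~\ref{lem:nu} gives
\begin{equation}\label{eq:avg}
\sum_\kappa\nu_\kappa\big(\kappa\alpha+\Lambda_\kappa(h)\big)=c\alpha+(2B_1-cd)\,h(1).
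\end{equation}
The coefficient of $h(1)$ is positive. By Lemma~\ref{lem:helperdata} and $h(1)\le\beta$,
\begin{equation}\label{eq:withc}
2B\le2B_1\beta-c\,(d\beta-\alpha).
\end{equation}

It remains to identify $c$. From \eqref{eq:cascade}, $\beta_2=d-1$ and $\alpha_2=qd+\binom k2$, so
\begin{equation}\label{eq:diff}
d\beta_2-\alpha_2=\sum_{i=1}^{k-1}(i+q)>0.
\end{equation}
Let $\hat h:=\beta_2e_k-\sum_{i=2}^{k-1}e_i$. For $2\le\kappa<k$, the difference $\Lambda_\kappa(e_i)-\Lambda_{\kappa+1}(e_i)$ equals $0$ if $i<\kappa$, equals $\sum_{j=1}^{\kappa}(j+q)$ if $i=\kappa$, and equals $i+q$ if $i>\kappa$. Together with \eqref{eq:diff}, this shows that $\kappa\alpha_2+\Lambda_\kappa(\hat h)$ does not depend on $\kappa$. Its value at $\kappa=k$ is
\[
k\alpha_2+kr\beta_2+\binom k3=2k\alpha_2-k\theta_2+\binom k3=2B_2,
\]
because $k\theta_2=3\binom k3$. Applying \eqref{eq:avg} to $\alpha_2$ and $\hat h$ now gives $2B_2=2B_1\beta_2-c(d\beta_2-\alpha_2)$. Solving for $c$ and substituting into \eqref{eq:withc} proves \eqref{eq:mbr}.

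\section{Proof of the Exact Results in Theorems~\ref{thm:cut} and \ref{thm:exact}}

\subsection{Proof of Theorem~\ref{thm:cut}}\label{sec:pfcut}

By \eqref{eq:cascade} and \eqref{eq:thetamu},
\[
\beta_{k-1}=1+r+\cdots+r^{k-2},\qquad\theta_{k-1}=\Delta_{k-1}=1,
\]
and $\theta_k=\Delta_k=0$. Thus \eqref{eq:threshold} describes Segment $k-1$, on which $\Dcas=\theta=\Dcut$. At $\alpha=d\beta$, mode $1$ meets the cut-set bound. This proves the ``if'' part.

Conversely, suppose that $\Delta^\star=\Dcut$ and $0\le\theta<(k-1)\beta$. Choose $j\in[k-1]$ with $(j-1)\beta\le\theta<j\beta$. By \eqref{eq:Dcut},
\[
\Delta^\star=j\theta-\binom j2\beta .
\]
If $j=1$, then \eqref{eq:diag} with $\ell=k$ reads $(1+r+\cdots+r^{k-2})\theta\le\beta$, which is \eqref{eq:threshold}.

If $j=2$, then \eqref{eq:diag} with $\ell=3$ reads $\beta+r(2\beta-\theta)\le\beta$. This contradicts $\theta<2\beta$.

If $j\ge3$, apply Theorem~\ref{thm:conv} with $(\ell,L,L')=(j+1,1,2)$. It gives
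\[
0\ge2(j+1)\theta-\binom{j+1}{2}\beta-3\Delta^\star=(j-2)(j\beta-\theta),
\]
which contradicts $\theta<j\beta$.

\subsection{Proof of Theorem~\ref{thm:exact} and Remark~\ref{rem:kd}}\label{sec:pfexact}

The following lemma evaluates our converse at the cascade points.

\begin{lemma}\label{lem:eval}
Let $\ell=k$, $1\le\mu\le L\le k-1$, and $L'\ge L$. Let $\set T$ be uniform over the subsets of $[k]$ of size $\mu+1$, and put $T_\kappa:=|\set T\cap[\kappa]|$. Then
\begin{equation}\label{eq:eval}
\frac{\Dlow_{k,L,L'}(\alpha_\mu,\beta_\mu)}{\Delta_\mu}=\frac{\sum_{s,\kappa}w_s(\kappa)\,\E[\min\{s,T_\kappa\}]}{\sum_{s,\kappa}s\,w_s(\kappa)} .
\end{equation}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:eval}.
\end{IEEEproof}

On a segment, $\Dcas$ is linear in $(\alpha,\beta)$. By \eqref{eq:ach}, a linear converse that is tight at the two modes bounding a segment is therefore tight on the whole segment.

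Segment $k-1$ was treated in Section~\ref{sec:pfcut}. For Segment~$1$, the right-hand side of \eqref{eq:mbr} equals $B_1$ at mode $1$ and $B_2$ at mode $2$.

For Segment $k-2$, take $L=L'=k-1$ and $\mu\in\{k-2,k-1\}$ in Lemma~\ref{lem:eval}. The weight $w_s(\kappa)$ is nonzero only for $\kappa=s+1$. The set $\set T$ misses at most one element of $[k]$, so $T_{s+1}\ge s$. Hence the ratio \eqref{eq:eval} equals $1$ at both modes. This proves the theorem.

For Remark~\ref{rem:kd}, let $r=1$ and $2\le L=L'\le k-1$. Now $w_s(\kappa)$ is nonzero only for $\kappa=k-L+s$. For $\mu\in\{L-1,L\}$ we have $|\set T|\ge L$, and hence $T_{k-L+s}\ge s$. So the converse is tight on Segment $L-1$.

\section{Proof of the Gap Result in Theorem~\ref{thm:gap}}\label{sec:pfgap}

The lower bound is \eqref{eq:ach}, and on Segment $k-1$ we have $\Dcas=\theta\le\Delta^\star$. Consider therefore Segment $L-1$, where $2\le L\le k-1$. We use Theorem~\ref{thm:conv} with $\ell=k$ and $L'=L+j-1$, for an integer $j\ge1$ chosen below. By linearity, it suffices to bound the ratio \eqref{eq:eval} from below at the two modes $\mu\in\{L-1,L\}$. In both cases $|\set T|\ge L$.

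The $j$ terms with $s\ge L$ have $\kappa=k$. They contribute at least $jL$ to the numerator of \eqref{eq:eval} and exactly $jL+\binom j2$ to the denominator.

For the terms with $s<L$, define
\[
v(\kappa):=\sum_{s=1}^{L-1}s\,w_s(\kappa),\qquad V:=\sum_{\kappa=1}^{k-1}v(\kappa).
\]
These terms contribute $V$ to the denominator. Since $s$ and $T_\kappa$ are both at most $|\set T|$,
\[
\E[\min\{s,T_\kappa\}]\ge\frac{s\,\E[T_\kappa]}{|\set T|}=\frac{s\kappa}{k}.
\]
So they contribute at least $\frac1k\sum_\kappa\kappa\,v(\kappa)$ to the numerator.

We next show that $v$ is nondecreasing on $[k-1]$. In the trials that define the weights, let $X_\kappa$ be $L-1$ minus the number of successes among the first $k-\kappa-1$ trials. Then $p_{L-s}(k-\kappa)=\frac1r\Pr[X_\kappa=s]$, and thus
\begin{equation}\label{eq:v}
v(\kappa)=\frac1r\,\E\big[X_\kappa\ind\{1\le X_\kappa<\kappa\}\big].
\end{equation}
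We have $X_{\kappa+1}\in\{X_\kappa,X_\kappa+1\}$. Hence $1\le X_\kappa<\kappa$ implies $X_\kappa\le X_{\kappa+1}<\kappa+1$, and so $v(\kappa)\le v(\kappa+1)$.

Pairing $\kappa$ with $k-\kappa$ now gives $\sum_\kappa\kappa\,v(\kappa)\ge kV/2$. Altogether, on Segment $L-1$,
\begin{equation}\label{eq:ratio}
\frac{\Delta^\star}{\Dcas}\ge\frac{jL+V/2}{jL+\binom j2+V}.
\end{equation}

First choose $j=\lceil L/2\rceil$. Since $\sum_\kappa w_s(\kappa)\le1$ for each $s$, we have $V\le\binom L2$. Three times the numerator in \eqref{eq:ratio} minus twice the denominator equals
\[
j(L+1-j)-\frac V2\ge\frac{L^2}{4}-\frac{L(L-1)}{4}>0 .
\]
Hence $\Delta^\star\ge\frac23\Dcas$.

Next choose $j=1$. By \eqref{eq:v}, $V\le L(k-1)/r$. The right-hand side of \eqref{eq:ratio} is now decreasing in $V$, so it is at least
\[
\frac{r+(k-1)/2}{r+k-1}=\frac{2d-k+1}{2d}.
\]
This proves the theorem.

\section{Conclusion}

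We have proved converses for exact-repair regenerating codes that hold for all parameters and all codes. They identify exactly where the cut-set bound is attainable, give the complete tradeoff for $k=4$, and determine the minimum excess storage to within a factor $3/2$ in general. The exponential threshold in Theorem~\ref{thm:cut} comes from the factor $r$ in Lemma~\ref{lem:level}: common information that one chain finds at a single node is used by the next chain at $r$ nodes.

Whether cascade codes are optimal among all codes on Segments $2,\ldots,k-3$ remains open for $d>k\ge5$. The smallest such case is Segment $2$ for $(k,d)=(5,6)$.

\appendices

\section{Proof of Lemma~\ref{lem:tele}}\label{app:tele}

The terms with $s\ge L$ sum to
\begin{equation}\label{eq:top}
\sum_{s=L}^{L'}G_s(\ell)=\Phi_{L-1}(\ell)-\Phi_{L'}(\ell)-r\sum_{s=L}^{L'}\phi_s(\ell).
\end{equation}

Now let $s<L$. The waiting times between successes are independent with law $p_1$. Therefore, for $\kappa>s$,
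\begin{equation}\label{eq:convol}
w_s(\kappa)=\sum_{\kappa'>\kappa}w_{s+1}(\kappa')\,p_1(\kappa'-\kappa).
\end{equation}
The restriction $\kappa'>s+1$ in \eqref{eq:w} is automatically satisfied here. Next, $\Phi_s(\kappa)+r\phi_s(\kappa)=r\Phi_s(\kappa+1)-q\Phi_s(\kappa)$. With $\rho:=q/r$, we obtain for $\kappa'>s+1$
\begin{align*}
&\sum_{\kappa=s+1}^{\kappa'-1}p_1(\kappa'-\kappa)\big[\Phi_s(\kappa)+r\phi_s(\kappa)\big]\\
&\quad=\sum_{\kappa=s+1}^{\kappa'-1}\big[\rho^{\kappa'-\kappa-1}\Phi_s(\kappa+1)-\rho^{\kappa'-\kappa}\Phi_s(\kappa)\big]=\Phi_s(\kappa'),
\end{align*}
because $\Phi_s(s+1)=0$. Combining this with \eqref{eq:convol} gives
\[
\sum_\kappa w_s(\kappa)G_s(\kappa)=\sum_\kappa w_s(\kappa)\Phi_{s-1}(\kappa)-\sum_{\kappa}w_{s+1}(\kappa)\Phi_s(\kappa).
\]
The sum over $s<L$ is $\sum_\kappa w_1(\kappa)\Phi_0(\kappa)-\Phi_{L-1}(\ell)$. Adding \eqref{eq:top} proves \eqref{eq:tele}.

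\section{Proof of Lemma~\ref{lem:nu}}\label{app:nu}

Write $N_i:=\sum_{\kappa=2}^{i}\nu_\kappa$, with $N_1=0$, and let
\[
g_i:=\frac{i(i-1)}{2(i+q)} .
\]
By \eqref{eq:Le}, a probability vector has the required property if and only if
\begin{equation}\label{eq:nueq}
\sum_{\kappa=2}^{i}(2i-\kappa)\nu_\kappa=g_i(1+N_i),\qquad 2\le i\le k-1 .
\end{equation}
For $i\ge2$, the increments
\[
\gamma_i:=g_i-g_{i-1}=\frac12-\frac{qr}{2(i+q)(i+q-1)}
\]
are nondecreasing and lie in $(0,1/2]$. Hence the numbers $m_i:=\gamma_i/(2-\gamma_i)$ are nondecreasing and lie in $(0,1/3]$.

Both sides of \eqref{eq:nueq} vanish for $i=1$. From $i-1$ to $i$, the left-hand side grows by $2N_{i-1}+i\nu_i$ and the right-hand side by $\gamma_i(1+N_{i-1})+g_i\nu_i$. So \eqref{eq:nueq} holds if we define recursively
\[
\nu_i:=\frac{2-\gamma_i}{i-g_i}\,(m_i-N_{i-1}),\qquad2\le i\le k-1 .
\]
The fraction lies in $(0,1]$, because $g_{i-1}\le i-2$. Thus $N_{i-1}\le m_i$ implies $\nu_i\ge0$ and $N_i\le m_i\le m_{i+1}$. Starting from $N_1=0$, induction shows that all these weights are nonnegative and that $N_{k-1}\le1/3$. Setting $\nu_k:=1-N_{k-1}$ completes the proof.

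\section{Proof of Lemma~\ref{lem:eval}}\label{app:eval}

We apply Lemma~\ref{lem:tele} to an explicit array. For $\set A\subseteq[k]$, put $t_\tau(\set A):=|\set A\cap[\tau]|$. Let $\omega(\set A):=q^{\mu-|\set A|}$ if $|\set A|\le\mu$, and $\omega(\set A):=0$ otherwise. Define
\[
\hat\phi_s(\tau):=\sum_{\set A\subseteq[k]}\omega(\set A)\big(t_\tau(\set A)-s\big)^+,
\]
and let $\hat\Phi_s$ and $\hat G_s$ be given by \eqref{eq:G}. Then $\hat\phi_s(\tau)=0$ if $\tau\le s$ or $s\ge\mu$. Also, $\hat\phi_0(\tau)=\tau\beta_\mu$ by \eqref{eq:cascade}. Since $\mu\le L$, Lemma~\ref{lem:tele} gives
\begin{equation}\label{eq:hat1}
\sum_{s,\kappa}w_s(\kappa)\hat G_s(\kappa)=\beta_\mu\sum_\kappa\binom\kappa2w_1(\kappa).
\end{equation}

We now compute $\hat G_s(\kappa)$. If $i\in\set A$, then
\[
\omega(\set A)+\omega(\set A\setminus\{i\})=r\,\omega(\set A)+\ind\{|\set A|=\mu+1\}=:\tilde\omega(\set A).
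\]
Pairing $\set A$ with $\set A\setminus\{i\}$ therefore yields
\begin{align*}
\hat\Phi_{s-1}(\kappa)-\hat\Phi_s(\kappa)&=\sum_{i=1}^{\kappa}\sum_{\set A}\omega(\set A)\,\ind\{t_{i-1}(\set A)\ge s\}\\
&=\sum_{i=1}^{\kappa}\sum_{\set A\ni i}\tilde\omega(\set A)\,\ind\{t_{i-1}(\set A)\ge s\}\\
&=\sum_{\set A}\tilde\omega(\set A)\big(t_\kappa(\set A)-s\big)^+\\
&=r\hat\phi_s(\kappa)+\Delta_\mu\E\big[(T_\kappa-s)^+\big].
\end{align*}
By \eqref{eq:thetamu}, $\Delta_\mu\E[T_\kappa]=\kappa\theta_\mu$. Hence
\[
\hat G_s(\kappa)=\kappa\theta_\mu-\Delta_\mu\E[\min\{s,T_\kappa\}].
\]
Inserting this into \eqref{eq:hat1} and comparing with \eqref{eq:Dlow} proves \eqref{eq:eval}.

\begin{thebibliography}{99}

\bibitem{dimakis}
A.~G. Dimakis, P.~B. Godfrey, Y.~Wu, M.~J. Wainwright, and K.~Ramchandran, ``Network coding for distributed storage systems,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~9, 2010.

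\bibitem{rashmi}
K.~V. Rashmi, N.~B. Shah, and P.~V. Kumar, ``Optimal exact-regenerating codes for distributed storage at the MSR and MBR points via a product-matrix construction,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~8, 2011.

\bibitem{cadambe}
V.~R. Cadambe, S.~A. Jafar, H.~Maleki, K.~Ramchandran, and C.~Suh, ``Asymptotic interference alignment for optimal repair of MDS codes in distributed storage,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~5, 2013.

\bibitem{shah}
N.~B. Shah, K.~V. Rashmi, P.~V. Kumar, and K.~Ramchandran, ``Distributed storage codes with repair-by-transfer and non-achievability of interior points on the storage-bandwidth tradeoff,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, no.~3, 2012.

\bibitem{tian433}
C.~Tian, ``Characterizing the rate region of the $(4,3,3)$ exact-repair regenerating codes,'' arXiv:1312.0914, 2013.

\bibitem{ssk}
B.~Sasidharan, K.~Senthoor, and P.~V. Kumar, ``An improved outer bound on the storage-repair-bandwidth tradeoff of exact-repair regenerating codes,'' arXiv:1312.6079, 2013.

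\bibitem{duursma14}
I.~M. Duursma, ``Outer bounds for exact repair codes,'' arXiv preprint, 2014.

\bibitem{mohajertandon}
S.~Mohajer and R.~Tandon, ``New bounds on the $(n,k,d)$ storage systems with exact repair,'' in \emph{Proc. IEEE ISIT}, 2015.

\bibitem{duursma19}
I.~M. Duursma, ``Shortened regenerating codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, no.~2, 2019.

\bibitem{sasidharan}
B.~Sasidharan, N.~Prakash, M.~N. Krishnan, M.~Vajha, K.~Senthoor, and P.~V. Kumar, ``Outer bounds on the storage-repair bandwidth tradeoff of exact-repair regenerating codes,'' arXiv:1606.04467, 2016.

\bibitem{cascade}
M.~Elyasi and S.~Mohajer, ``Cascade codes for distributed storage systems,'' arXiv:1901.00911, 2019.

\bibitem{moulin}
I.~Duursma, X.~Li, and H.-P. Wang, ``Multilinear algebra for distributed storage,'' arXiv:2006.08911, 2020.

\bibitem{layered}
C.~Tian, B.~Sasidharan, V.~Aggarwal, V.~A. Vaishampayan, and P.~V. Kumar, ``Layered, exact-repair regenerating codes via embedded error correction and block designs,'' arXiv:1408.0377, 2014.

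\bibitem{senthoor}
K.~Senthoor, B.~Sasidharan, and P.~V. Kumar, ``Improved layered regenerating codes characterizing the exact-repair storage-repair bandwidth tradeoff for certain parameter sets,'' in \emph{Proc. IEEE ITW}, 2015.

\bibitem{prakash}
N.~Prakash and M.~N. Krishnan, ``The storage-repair-bandwidth trade-off of exact repair linear regenerating codes for the case $d=k=n-1$,'' arXiv:1501.03983, 2015.

\bibitem{emt}
M.~Elyasi, S.~Mohajer, and R.~Tandon, ``Linear exact repair rate region of $(k+1,k,k)$ distributed storage systems: A new approach,'' in \emph{Proc. IEEE ISIT}, 2015.

\bibitem{tian655}
C.~Tian, ``Exact storage-repair-bandwidth tradeoffs for $(6,5,5)$ and $(7,6,6)$ exact-repair regenerating codes,'' arXiv:2610.28199, 2026.

\bibitem{tiankd}
C.~Tian, ``Exact storage--repair-bandwidth tradeoff for $(n,k,d=k)$ exact-repair regenerating codes,'' arXiv:2611.40189, 2026.

\bibitem{wsw}
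C.-Y. Wang, S.~Saeedi~Bidokhti, and M.~Wigger, ``Improved converses and gap results for coded caching,'' arXiv:1702.04834, 2017.

\bibitem{zhangyeung}
Z.~Zhang and R.~W. Yeung, ``On characterization of entropy function via information inequalities,'' \emph{IEEE Trans. Inf. Theory}, vol.~44, no.~4, 1998.

\bibitem{mmrv}
K.~Makarychev, Y.~Makarychev, A.~Romashchenko, and N.~Vereshchagin, ``A new class of non-Shannon-type inequalities for entropies,'' \emph{Commun. Inf. Syst.}, vol.~2, no.~2, 2002.

\bibitem{graywyner}
R.~M. Gray and A.~D. Wyner, ``Source coding for a simple network,'' \emph{Bell Syst. Tech. J.}, vol.~53, no.~9, 1974.

\end{thebibliography}
\end{document}
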